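# A short proof of the Bayati–Gamarnik–Tetali limit theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayati, Gamarnik and Tetali proved that the optimum and the free energy of six combinatorial models have scaling limits on sparse Erdős–Rényi and random regular hypergraphs. In the Erdős–Rényi case they also proved that the probability of satisfiability has an exponential rate. We give a short, self-contained proof of all these statements. One application of the AM–GM inequality treats every model at every temperature. In the regular case, a deterministic two-case step replaces the random interpolation process and its failure analysis. The same proof gives the satisfiability rate for regular K-SAT and NAE-K-SAT, which the original paper left open.

## 1. Statement and background

### The models

The six models of [2] have a common description. An *assignment* $x$ gives each vertex a colour in $\{0,\dots,q-1\}$. An *edge* is a $K$-tuple of *literals*, where $K,q\ge2$. In an unsigned model, the literal on a vertex $v$ is the function $x\mapsto x_v$. In a signed model it is $x_v$ or $1-x_v$, chosen by an independent fair coin at each occurrence of $v$. An *instance* is a vertex set with a multiset of edges. Vertices may repeat within an edge.

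An assignment *violates* an edge if all $K$ literals take the same value and this value lies in a fixed set $A$ of colours. The score $\phi_e(x)$ is $b$ if $x$ violates $e$, and $a$ otherwise, where $a>b$. Put
$$H_G(x)=\sum_v h(x_v)+\sum_{e\in G}\phi_e(x),\qquad H(G)=\max_xH_G(x),\qquad Z(G)=\sum_x\lambda^{H_G(x)}.$$
Here $1\le\lambda<\infty$ is fixed and $\lambda^{-\infty}=0$.

| Model | $K$ | $q$ | Signed | $A$ | $h(y)$ | $(a,b)$ |
|---|---|---|---|---|---|---|
| Independent set | 2 | 2 | no | $\{1\}$ | $y$ | $(0,-\infty)$ |
| MAX-CUT | 2 | 2 | no | all | 0 | $(1,0)$ |
| Colouring | 2 | any | no | all | 0 | $(1,0)$ |
| Ising, $\beta>0$, $B\in\mathbb R$ | 2 | 2 | no | all | $B(2y-1)$ | $(\beta,-\beta)$ |
| K-SAT | any | 2 | yes | $\{0\}$ | 0 | $(1,0)$ |
| NAE-K-SAT | any | 2 | yes | all | 0 | $(1,0)$ |

An instance is *satisfiable* ("sat") if some assignment violates no edge.

We use the same random instances as [2].

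- The Erdős–Rényi instance $G(N,m)$ has $N$ vertices and $m$ edges. Its $Km$ vertex occurrences are independent and uniform.
- The $r$-regular instance $R(N)$ is the configuration model: shuffle a deck containing $r$ cards for each vertex, and deal it into $rN/K$ edges. Here $N$ must be *admissible*, meaning that $K$ divides $rN$.

**Theorem.** *In any of the six models, let $f$ be $H$ or $\log Z$. Fix $c>0$ and an integer $r\ge1$.*

**(a)** *$f(G(N,\lfloor cN\rfloor))/N$ converges in probability to a constant. This limit is Lipschitz in $c$; for $f=H$ the Lipschitz constant is $1$, or $\beta$ in the Ising model. The limit is nonincreasing in $c$ for independent sets, and nondecreasing for MAX-CUT, colouring, K-SAT and NAE-K-SAT.*

**(b)** *For colouring, K-SAT and NAE-K-SAT, $N^{-1}\log\mathbb P(G(N,\lfloor cN\rfloor)\text{ sat})$ has a finite limit.*

**(c)** *$f(R(N))/N$ converges in probability to a constant along admissible $N$.*

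**(d)** *For K-SAT and NAE-K-SAT, $N^{-1}\log\mathbb P(R(N)\text{ sat})$ has a finite limit along admissible $N$.*

Parts (a)–(c) are Theorems 1–4 of [2]. Theorem 1 there states the Lipschitz constant $1$ also for Ising, but its proof gives $\beta$. The latter is correct, since the limit is $\beta c$ when $B=0$ and $c<1/2$.

### Earlier proofs

The proof in [2] builds on the interpolation method of Guerra and Toninelli [10], Franz and Leone [6], and Franz, Leone and Toninelli [7]. Gamarnik [8] unified the Erdős–Rényi free energy limits through a convexity condition on tensor products.

The simplest treatment of regular graphs that I know is due to Salez [14]. It covers general degree sequences and a general class of graph parameters, but not hypergraphs or satisfiability probabilities. Huang [12] extended it, and Aronow and Lopatto [1] recently used it in that form. The satisfiability conjecture has now been proved (Carenini [3]; see also [9]). That result concerns the threshold, and we do not use it.

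### What is new

We still move edges one at a time into blocks of vertices, but each of the four main steps is simpler.

| Step | Earlier proofs | Here |
|---|---|---|
| Moving one edge | Arguments model by model, then a replica expansion [2]; tensor convexity [8]; conditionally negative semidefinite matrices [14] | One AM–GM inequality |
| Satisfiability rate | Two regimes of block sizes and a first-moment lemma on unbalanced colourings [2] | The proof of (a), plus Jensen's inequality |
| Regular instances | A random process that can run out of half-edges, controlled by a failure event or stopping time and exponential tail bounds [2, 14] | A deterministic step that cannot fail |
| Passing to the limit | The de Bruijn–Erdős theorem [5] or a variant [2, 14] | Fix the block size and let $N\to\infty$ |

There are two by-products, both new to my knowledge. Part (d) answers the question posed after Theorem 3 of [2] for K-SAT and NAE-K-SAT. Proposition 3 gives superadditivity for regular instances with error $O(\sqrt N)$, compared with $O(N^{5/6})$ in [2] and $O(\sqrt{N\log N})$ in [14].

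Several ingredients are borrowed. Moving an edge into the block of a random endpoint appears in [2, §6], with Young's inequality in the role of AM–GM. Level sets of $H_G$ appear in the Ising argument of [2]. Lemma 2 is a hypergraph version of Lemmas 2 and 3 of [14]. The Gumbel identity in §3 is classical; see [11] for its use with partition functions. Quadratic potentials like the one in §5 are standard in queueing and vector balancing. No result from these sources is assumed in §§2–5.

## 2. Reduction to a block inequality

**Adding an edge.** The function $f$ is additive over disjoint unions, and there is a constant $\kappa$ with
$$|f(G+e)-f(G)|\le\kappa. \tag{1}$$
If $b$ is finite, take $\kappa=\max(|a|,|b|)$ for $H$, and multiply this by $\log\lambda$ for $\log Z$. For independent sets, adding $e$ cannot increase $f$. Removing the first vertex of $e$ maps independent sets of $G$ to independent sets of $G+e$. This map is at most two-to-one and lowers size by at most one. So $\kappa=1$ works for $H$, and $\kappa=\log(2\lambda)$ for $\log Z$.

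Next let $G$ be a fixed satisfiable instance on $n\ge2$ vertices. Then
$$\mathbb P(G+e\text{ sat})\ge\begin{cases}1/2&\text{in the signed models, whatever the vertices of }e,\\ 1/n&\text{for colouring, if }e\text{ is uniform.}\end{cases} \tag{2}$$
In the first case, the random signs make a given assignment violate $e$ with probability at most $2^{1-K}$. In the second, $G$ has a nonconstant proper colouring, which colours $e$ properly with probability at least $2(n-1)/n^2\ge1/n$.

**Concentration.** Reveal the literals of either random instance one at a time. Two outcomes of the next literal can be coupled so that the final instances differ in at most two edges; in $R(N)$, swap two cards. By (1), the Doob martingale of $f$ has increments bounded by $4\kappa$, so $\operatorname{Var}f=O(N)$.

Let $u_N$ denote $\mathbb Ef$ in parts (a) and (c), and $\log\mathbb P(\text{sat})$ in parts (b) and (d), for the instance on $N\ge2$ vertices. By Chebyshev's inequality, all four convergence statements reduce to the convergence of $u_N/N$. By additivity, (1) and (2), each $u_N$ is finite and $u_N/N$ is bounded above.

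**Blocks.** Given $2\le n\le N$, split the vertices into $k=\lfloor N/n\rfloor$ blocks, with sizes $n_1=\dots=n_{k-1}=n$ and $n\le n_k<2n$. In the regular case take $n$ and $N$ admissible, so that every $n_i$ is admissible. We will prove that
$$u_N\ge\sum_{i=1}^k u_{n_i}-\varepsilon_nN, \tag{3}$$
where $\varepsilon_n\to0$ and $\varepsilon_n$ does not depend on $N$.

This suffices. Letting $N\to\infty$ with $n$ fixed gives
$$\liminf_N\frac{u_N}N\ge\frac{u_n}n-\varepsilon_n>-\infty .$$
Taking the upper limit in $n$ shows that $u_N/N$ has a finite limit.

## 3. Moving one edge

**Lemma 1.** *Fix an instance $G$ and probability distributions $\mu_1,\dots,\mu_K$ on its vertices. Let the edge $e$ have independent vertices with laws $\mu_1,\dots,\mu_K$. To form $e^*$, choose $J$ uniformly from $\{1,\dots,K\}$ and draw all $K$ vertices independently from $\mu_J$. Then*
$$\mathbb P(G+e\text{ sat})\ge\mathbb P(G+e^*\text{ sat})\qquad\text{and}\qquad\mathbb Ef(G+e)\ge\mathbb Ef(G+e^*).$$

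*Proof.* Say that an edge *kills* a set $S$ of assignments if every $x\in S$ violates it. This happens exactly when its $K$ literals, restricted to $S$, are all the same function $y:S\to A$. Let $\pi_j(y)$ be the probability that a literal on a $\mu_j$-random vertex restricts to $y$. By AM–GM,
$$\mathbb P(e\text{ kills }S)=\sum_{y\in A^S}\prod_{j=1}^K\pi_j(y)\le\sum_{y\in A^S}\frac1K\sum_{j=1}^K\pi_j(y)^K=\mathbb P(e^*\text{ kills }S). \tag{4}$$
Taking $S$ to be the set of satisfying assignments of $G$ gives the first claim.

Now let $w$ be any real function on $\{x:H_G(x)>-\infty\}$, and put $T(e)=\max_x\,(w(x)+\phi_e(x))$. For every real $\theta$,
$$T(e)\le\theta\iff \max w+b\le\theta\ \text{ and }\ e\text{ kills }\{x:w(x)+a>\theta\}.$$
The first condition on the right does not involve $e$. So (4) gives $\mathbb P(T(e)\le\theta)\le\mathbb P(T(e^*)\le\theta)$ for all $\theta$, and hence
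$$\mathbb ET(e)\ge\mathbb ET(e^*). \tag{5}$$
With $w=H_G$, this is the claim for $f=H$.

For $f=\log Z$, let $g$ and the $g_x$ be independent with distribution function $\exp(-\exp(-\theta))$. Multiplying distribution functions shows that, for any numbers $\xi_x$,
$$\max_x(\xi_x+g_x)\ \overset{d}{=}\ g+\log\sum_x\exp(\xi_x).$$
If $\lambda>1$, the choice $w(x)=H_G(x)+g_x/\log\lambda$ therefore gives
$$\log Z(G+e)=(\log\lambda)\,\mathbb E_gT(e)-\mathbb Eg,$$
where $\mathbb E_g$ averages over the $g_x$. Averaging (5) over the $g_x$ proves the claim. The case $\lambda=1$ follows by letting $\lambda\downarrow1$. ∎

## 4. Erdős–Rényi instances: proof of (a) and (b)

Let $u(n,m)$ be $\mathbb Ef(G(n,m))$ for (a), and $\log\mathbb P(G(n,m)\text{ sat})$ for (b).

Generate each edge of $G(N,m)$ by first choosing the blocks of its $K$ vertices, and then a uniform vertex in each chosen block. Condition on these blocks and on all other edges. Apply Lemma 1 with $\mu_j$ uniform on the $j$th chosen block. Unconditionally, the replacement $e^*$ is a uniform edge inside a single block, and this is block $i$ with probability $n_i/N$.

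Replace all $m$ edges in turn. Block $i$ receives $M_i\sim\operatorname{Bin}(m,n_i/N)$ edges. Given these numbers, the result is a disjoint union of independent instances $G(n_i,M_i)$. Hence
$$u(N,m)\ge\sum_i\mathbb E\,u(n_i,M_i). \tag{6}$$
For (a) this uses additivity. For (b) it uses Jensen's inequality, $\log\mathbb E\prod_iP_i\ge\sum_i\mathbb E\log P_i$, with $P_i=\exp u(n_i,M_i)$.

Take $m=\lfloor cN\rfloor$. Then $M_i$ has variance at most $cn_i$ and mean within $1$ of $\lfloor cn_i\rfloor$, so
$$\mathbb E\,\big|M_i-\lfloor cn_i\rfloor\big|\le\sqrt{2cn}+1.$$
By (1) and (2), one extra edge changes $u(n_i,\cdot)$ by at most $\kappa+\log(2n)$. Since $k\le N/n$, inequality (6) gives (3) with
$$\varepsilon_n=\frac{(\kappa+\log(2n))(\sqrt{2cn}+1)}n .$$
This proves convergence in (a) and (b).

By (1), the limit in (a) is $\kappa$-Lipschitz in $c$. Adding an edge never increases $f$ for independent sets, and never decreases it when $(a,b)=(1,0)$. This gives the monotonicity. ∎

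## 5. Regular instances: proof of (c) and (d)

In this section $N=n_1+\dots+n_k$ may be any split into positive admissible block sizes. Put $m=rN/K$. Give block $i$ its own deck of $rn_i$ cards, with $r$ cards for each of its vertices.

A *type* is a tuple $t\in\{1,\dots,k\}^K$. It is *pure* if its entries are equal, and *mixed* otherwise. Write $t^j$ for the pure type $(t_j,\dots,t_j)$.

A *pattern* $\tau$ is a multiset of types in which each index $i$ occurs at most $rn_i$ times in total. It defines a random instance $G_\tau$ with $|\tau|$ edges: shuffle the decks independently, and replace each occurrence of $i$ by a fresh card from deck $i$. The order of dealing does not affect the law of $G_\tau$. Let $z_i(\tau)$ be the number of cards left in deck $i$. Call $\tau$ *full* if $|\tau|=m$, that is, if no cards are left.

For (c), let $F(\tau)=\mathbb Ef(G_\tau)$. For (d), let $F(\tau)=\log\mathbb P(G_\tau\text{ sat})$ and set $\kappa=1$. Whenever $\sigma+t$ is a pattern, dealing $t$ last and using (1) or (2) gives
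$$|F(\sigma+t)-F(\sigma)|\le\kappa. \tag{7}$$

**Lemma 2.** *If $z_i(\sigma)\ge s\ge K$ for every entry $i$ of $t$, then*
$$\frac1K\sum_{j=1}^KF(\sigma+t^j)\le F(\sigma+t)+\frac{2\kappa K^2}s .$$

*Proof.* Condition on $G_\sigma$. The extra edge, of type $t$ or $t^j$, is dealt from the remaining cards. If we deal it with replacement instead, some card repeats with probability at most $\eta=K^2/(2s)$. Given that no card repeats, the edge has its original law. So the two laws differ by at most $\eta$ in total variation.

With replacement, Lemma 1 applies, with $\mu_j$ the law of the vertex on a uniform remaining card of deck $t_j$. For (c), returning to the original laws changes each side by at most $2\kappa\eta$, by (1). This proves the claim.

For (d), put
$$\rho(t)=\mathbb P(G_{\sigma+t}\text{ sat}\mid G_\sigma\text{ sat})=\exp\big(F(\sigma+t)-F(\sigma)\big).$$
By (2), $\rho(t)\ge1/2$. The same comparison gives $\frac1K\sum_j\rho(t^j)\le\rho(t)+2\eta\le(1+4\eta)\rho(t)$. Take logarithms and use concavity. ∎

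**Proposition 3.** $\displaystyle u_N\ge\sum_{i=1}^ku_{n_i}-12\kappa K\sqrt{km}.$

*Proof.* Fix an integer $s\ge K$. Add to $F$ a charge for missing edges and a charge for decks that are running low:
$$\Psi(\tau)=F(\tau)+\kappa\,(m-|\tau|)+\frac\kappa s\sum_{i=1}^k\big(2s-z_i(\tau)\big)_+^2 ,$$
where $y_+=\max(y,0)$. We claim that *any mixed type $t$ in a pattern $\tau=\sigma+t$ can be deleted or replaced by a pure type, raising $\Psi$ by at most $4\kappa K^2/s$.*

*Case 1: $z_i(\tau)<s$ for some entry $i$ of $t$.* Delete $t$. By (7), the first two terms of $\Psi$ rise by at most $2\kappa$ in total. The $i$th square falls by at least $(s+1)^2-s^2>2s$, and no square rises. So $\Psi$ does not rise.

*Case 2: $z_i(\tau)\ge s$ for every entry $i$ of $t$.* Each $\sigma+t^j$ is then a pattern. Consider replacing $t$ by $t^J$, with $J$ uniform. By Lemma 2, $F$ rises by at most $2\kappa K^2/s$ on average. The second term of $\Psi$ is unchanged.

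Let $\delta_i$ be the number of occurrences of $i$ in $t^J$ minus the number in $t$. Then $\mathbb E\delta_i=0$ and $\sum_i\delta_i^2\le2K^2$. With $y=2s-z_i(\tau)$, the new $i$th square has mean
$$\mathbb E\,(y+\delta_i)_+^2\le\mathbb E\,(y_++\delta_i)^2=y_+^2+\mathbb E\,\delta_i^2 .$$
So the third term also rises by at most $2\kappa K^2/s$ on average. Some value of $J$ therefore proves the claim.

Now start from any full pattern $\tau$, for which $\Psi(\tau)=F(\tau)+4\kappa ks$. After at most $m$ applications of the claim, we reach a pattern $\tau'$ with only pure types. Since $K$ divides each $rn_i$, adding $m-|\tau'|$ pure types makes it full. The resulting instance is a disjoint union of independent instances $R(n_i)$, so its $F$-value is $\sum_iu_{n_i}$. By (7),
$$\sum_iu_{n_i}\le F(\tau')+\kappa(m-|\tau'|)\le\Psi(\tau')\le F(\tau)+4\kappa\Big(ks+\frac{K^2m}s\Big).$$
Choose $s=K\lceil\sqrt{m/k}\,\rceil$. As $m\ge k$, the last term is at most $12\kappa K\sqrt{km}$.

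Finally, consider the single shuffled deck defining $R(N)$, and condition on the block of the card in each position. The cards of the different blocks are then in independent uniform orders. So $R(N)$ is a mixture of the instances $G_\tau$ with $\tau$ full, and $u_N\ge\min_{\tau\text{ full}}F(\tau)$. ∎

For the blocks of §2 we have $k\le N/n$. Proposition 3 then gives (3) with $\varepsilon_n=12\kappa\sqrt{Kr/n}$. This proves (c) and (d), and completes the proof of the theorem. ∎

## 6. Remarks

**Simple hypergraphs.** For fixed $c$, $r$ and $K$, both random instances are simple with probability bounded away from zero as $N\to\infty$, and are uniform when conditioned on being simple [4, 13]. As in [2], parts (a) and (c) therefore also hold for the uniform simple models.

**Other degree sequences.** The proof of Proposition 3 uses only that each deck size is a positive multiple of $K$, so it applies to any degree sequence with this property. For $K=2$, the inequality for $f$ in Lemma 1 is Salez's concavity condition, applied to the vector $\mu_1-\mu_2$. Proposition 3 thus holds for all the graph parameters of [14].

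**Regular colouring.** The question in [2] about regular satisfiability rates also includes colouring. For $q=2$ and even $r$, the limit over all admissible $N$ does not exist. The probability is $0$ for odd $N$. For even $N$ it is at least $2^m/\binom{2m}m\ge2^{-m}$, the probability that every edge crosses a fixed bisection. We make no claim about the regular colouring rate for $q\ge3$.
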